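\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\LIK}{\mathbf{LIK}}
\newcommand{\LIKD}{\mathbf{LIKD}}
\newcommand{\LIKT}{\mathbf{LIKT}}
\newcommand{\BL}{\mathbf{B}_L}
\newcommand{\CL}{\mathbf{C}_L}
\newcommand{\ib}{\langle\cdot\rangle}
\newcommand{\mb}{[\cdot]}
\newcommand{\md}{\mathit{md}}
\newcommand{\interf}{(\mathrm{inter}_{\rightarrow})}
\newcommand{\interd}{(\mathrm{inter}_{\downarrow})}

\begin{document}
\title{Local Intuitionistic Modal Logics,\\One Layer at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that the logics $\LIK$, $\LIKD$ and $\LIKT$ have sound and complete bi-nested calculi, in which proof search terminates and one failed branch yields a finite countermodel.
This is the main result of Balbiani, Gao, Gencer and Olivetti, with a necessary correction: we show that their calculi are incomplete, and we change the modal rules.
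The new rules copy a whole tree of implication blocks at once, so that the countermodels are confluent by construction.
These countermodels have at most exponential size.
\end{abstract}

\section{Introduction}

Most work on intuitionistic modal logic follows one of two lines, centred on the logic $\mathbf{IK}$~\cite{FS,Simpson} and on constructive systems such as Wijesekera's~\cite{Wij}.
In both, the truth condition for $\Box A$ at a world $x$ inspects the worlds above $x$.
The \emph{local} logic $\LIK$ of Balbiani, Gao, Gencer and Olivetti~\cite{BGGO}, which builds on work of Bo\v{z}i\'c and Do\v{s}en~\cite{BD}, evaluates $\Box$ and $\Diamond$ by looking at the $R$-successors of $x$ alone.
Truth is made hereditary by two conditions on frames, forward and downward confluence.
The logics $\LIKD$ and $\LIKT$ add seriality and reflexivity of $R$.

The main result of~\cite{BGGO} is that each of these three logics has a sound and complete bi-nested calculus, which gives a decision procedure and extracts a finite countermodel from a single failed derivation.
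The two confluence conditions are expressed there by two interaction rules, and most of the proof goes into making these rules cooperate.
It uses a structural inclusion between sequents, annotated blocks, tracking records, a realization procedure and four degrees of saturation.

For the particular rules of~\cite{BGGO}, that result is false.\footnote{We refer throughout to the arXiv version of March 2024.}
The formula $\Diamond\Box\bot\vee\neg\Diamond\Box\bot$ is valid but has no proof in the calculus for $\LIK$, and a slightly longer formula defeats all three calculi (Proposition~\ref{prop:incomplete}).
Some rule therefore has to change.
We prove the full statement, for the same logics, sequents and semantics, after replacing the modal and interaction rules (Theorem~\ref{thm:main}).

Decidability and the finite model property are also known by semantic arguments, which the error does not affect.
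Fern\'andez-Duque, McLean and Zenger~\cite{FMZ} obtain them for bi-intuitionistic versions of these logics.
Balbiani and Gencer~\cite{BG}, drawing on Grefe~\cite{Grefe}, give a proof for $\LIK$ intended to simplify that of~\cite{BGGO}.
It selects maximal prime theories from the canonical model and repairs six kinds of defects, two of which concern confluence.
Neither approach supplies a sequent calculus.
For the weaker logic $\mathbf{FIK}$, there are a bi-nested calculus~\cite{FIK} and a shallow calculus that gives an \textsc{ExpSpace} bound~\cite{GO}.

Our proof rests on one observation.
Given a finite tree of worlds ordered by $\leq$, the two confluence conditions extend an $R$-successor of any one of them to a monotone choice of $R$-successors for the whole tree.
Conversely, a union of monotone maps between such trees is always confluent in both senses.
We therefore apply the usual sequent rule for the classical logic $\mathbf{K}$ to all nodes of a tree at once.
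The first fact gives soundness, the second gives the countermodel, and the search stops because the modal degree decreases.
No confluence defect ever arises, and we need no canonical model, no comparison between sequents and no admissibility result.

Several ingredients are borrowed.
The nesting for implication is Fitting's~\cite{Fitting}.
Bi-nested sequents and our local rules, including the two forms of the right implication rule, come from~\cite{FIK,BGGO}.
Models made of trees linked by monotone maps are familiar from expanding products~\cite{GKWZ} and intuitionistic temporal logic~\cite{BDF}.

\section{The logic}\label{sec:logic}

Formulas are built from atoms, $\top$ and $\bot$ by means of $\wedge,\vee,\supset,\Box,\Diamond$, and $\neg A$ stands for $A\supset\bot$.
The \emph{modal degree} $\md(A)$ is the nesting depth of modalities in $A$.

\begin{definition}[Models]
A \emph{model} $(W,\leq,R,V)$ consists of a nonempty preordered set $(W,\leq)$, a binary relation $R$ on $W$ and an upward closed set $V(p)$ for each atom $p$, such that whenever $x\leq x'$:
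\begin{description}
\item[\rm(FC)] if $Rxy$, then $Rx'y'$ for some $y'\geq y$;
\item[\rm(DC)] if $Rx'y'$, then $Rxy$ for some $y\leq y'$.
\end{description}
Forcing has the usual clauses for atoms, $\top,\bot,\wedge,\vee$, and
\begin{itemize}
\item $x\Vdash A\supset B$ iff every $x'\geq x$ that forces $A$ forces $B$;
\item $x\Vdash\Box A$ iff every $y$ with $Rxy$ forces $A$;
\item $x\Vdash\Diamond A$ iff some $y$ with $Rxy$ forces $A$.
\end{itemize}
\end{definition}

From now on, $L$ is one of $\LIK$, $\LIKD$ and $\LIKT$.
An \emph{$L$-model} is a model, with $R$ serial if $L=\LIKD$ and reflexive if $L=\LIKT$.
A formula is \emph{$L$-valid} if all worlds of all $L$-models force it.

\begin{lemma}[Heredity]\label{lem:hered}
If $x\Vdash A$ and $x\leq x'$, then $x'\Vdash A$.
\end{lemma}
\begin{proof}
By induction on $A$, using (DC) for $\Box$ and (FC) for $\Diamond$.\qed
\end{proof}

\section{Bi-nested sequent calculi}\label{sec:calculi}

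\begin{definition}[Sequents and layers]
A \emph{(bi-nested) sequent} has the form
\[
\Gamma\Rightarrow\Delta,\langle S_1\rangle,\dots,\langle S_k\rangle,[T_1],\dots,[T_m]\qquad(k,m\geq0),
\]
where $\Gamma,\Delta$ are finite sets of formulas and the $S_i,T_j$ are sequents.
We call $\langle S_i\rangle$ an \emph{implication block} and $[T_j]$ a \emph{modal block}.
We read a sequent as a finite tree, in which each node $w$ carries a pair $\Gamma_w\Rightarrow\Delta_w$ and each edge, directed away from the root, is a $\ib$-edge or a $\mb$-edge.
Deleting the $\mb$-edges splits this tree into trees called \emph{layers}.
\end{definition}

\begin{definition}[Refutations]
A \emph{refutation} of a sequent is a map $h$ from its nodes to an $L$-model that sends $\ib$-edges into $\leq$ and $\mb$-edges into $R$, and such that each $h(w)$ forces every formula of $\Gamma_w$ and no formula of $\Delta_w$.
A sequent is \emph{$L$-valid} if it has no refutation.
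\end{definition}

This is the semantics of~\cite{BGGO} with the recursion unfolded.
In particular, the sequent $\Rightarrow A$ is $L$-valid exactly when $A$ is.

\begin{definition}[Shadow]
The \emph{shadow} $P^\circ$ of a layer $P$ is a fresh copy of the tree $P$, in which the copy $u^\circ$ of each node $u$ carries
\[
\{A:\Box A\in\Gamma_u\}\Rightarrow\{A:\Diamond A\in\Delta_u\}.
\]
\end{definition}

\begin{definition}[The calculus $\BL$]
A sequent is an \emph{axiom} if, at some node $w$, we have $\bot\in\Gamma_w$, or $\top\in\Delta_w$, or an atom in $\Gamma_w\cap\Delta_w$.
The rules are listed in Figure~\ref{fig:rules}.
The rule $(\mathbf D)$ is present only for $\LIKD$, and $(\mathbf T_\Box)$, $(\mathbf T_\Diamond)$ only for $\LIKT$.
A formula $A$ is \emph{provable} if $\Rightarrow A$ has a finite derivation whose leaves are all axioms.
\end{definition}

\begin{figure}[t]
\centering\small
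\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
\multicolumn{3}{l}{\textbf{Local rules}, applied at a node $w$}\\
Rule & If & then add\\
\hline
$(\wedge_L)$ & $A\wedge B\in\Gamma_w$ & $A,B$ to $\Gamma_w$\\
$(\wedge_R)$ & $A\wedge B\in\Delta_w$ & $A$ to $\Delta_w$ \ $\mid$ \ $B$ to $\Delta_w$\\
$(\vee_L)$ & $A\vee B\in\Gamma_w$ & $A$ to $\Gamma_w$ \ $\mid$ \ $B$ to $\Gamma_w$\\
$(\vee_R)$ & $A\vee B\in\Delta_w$ & $A,B$ to $\Delta_w$\\
$(\supset_L)$ & $A\supset B\in\Gamma_w$ & $A$ to $\Delta_w$ \ $\mid$ \ $B$ to $\Gamma_w$\\
$(\supset_{R1})$ & $A\supset B\in\Delta_w$, $A\in\Gamma_w$ & $B$ to $\Delta_w$\\
$(\supset_{R2})$ & $A\supset B\in\Delta_w$, $A\notin\Gamma_w$ & the block $\langle\Gamma_w,A\Rightarrow B\rangle$ at $w$\\
(trans) & $v$ is a $\ib$-child of $w$ & $\Gamma_w$ to $\Gamma_v$\\
$(\mathbf T_\Box)$ & $\Box A\in\Gamma_w$ & $A$ to $\Gamma_w$\\
$(\mathbf T_\Diamond)$ & $\Diamond A\in\Delta_w$ & $A$ to $\Delta_w$\\
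\hline
\multicolumn{3}{l}{\textbf{Modal rules}, applied to a layer $P$}\\
Rule & If & then add, at the root of $P$, the block\\
\hline
$(\Diamond)$ & $w\in P$, $\Diamond A\in\Gamma_w$ & $[P^\circ]$ with $A$ added to $\Gamma_{w^\circ}$\\
$(\Box)$ & $w\in P$, $\Box A\in\Delta_w$ & $[P^\circ]$ with $A$ added to $\Delta_{w^\circ}$\\
$(\mathbf D)$ & (no condition) & $[P^\circ]$\\
\hline
\end{tabular}
\caption{The rules of $\BL$, read from conclusion to premises. Each premise is the conclusion with the indicated addition. A bar separates two premises.}
\label{fig:rules}
\end{figure}

A local rule changes only the layer in which it is applied.
A modal rule creates a new layer and changes none of the existing ones.

\begin{example}\label{ex:F}
We prove $F=\Diamond\Box\bot\vee\neg\Diamond\Box\bot$.
The rules $(\vee_R)$ and $(\supset_{R2})$ lead to
\[
\Rightarrow F,\ \Diamond\Box\bot,\ \neg\Diamond\Box\bot,\ \langle\Diamond\Box\bot\Rightarrow\bot\rangle.
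\]
The rule $(\Diamond)$ adds the block $[\,\Rightarrow\Box\bot,\langle\Box\bot\Rightarrow\,\rangle]$.
Applied to this new layer, $(\Box)$ adds $[\,\Rightarrow\bot,\langle\bot\Rightarrow\,\rangle]$, and we have reached an axiom.
\end{example}

\begin{theorem}[Soundness]\label{thm:sound}
Every formula provable in $\BL$ is $L$-valid.
\end{theorem}
\begin{proof}
Axioms have no refutation.
So it suffices to extend any refutation $h$ of the conclusion of a rule to a refutation of one of its premises.

For $(\supset_{R2})$, send the new node to a world above $h(w)$ that forces $A$ but not $B$.
This world forces $\Gamma_w$ by Lemma~\ref{lem:hered}.
For the other local rules, $h$ itself refutes a premise.
This follows from Lemma~\ref{lem:hered} for (trans) and $(\supset_{R1})$, from the reflexivity of $R$ for $(\mathbf T_\Box)$ and $(\mathbf T_\Diamond)$, and from the truth conditions at $h(w)$ in the remaining cases.

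For a modal rule, first choose an $R$-successor $h(w^\circ)$ of $h(w)$.
For $(\Diamond)$ take one that forces $A$, and for $(\Box)$ one that does not.
For $(\mathbf D)$, let $w$ be any node of $P$ and use seriality.
Now extend $h$ over $P^\circ$ one edge at a time, maintaining the condition $R\,h(u)\,h(u^\circ)$.
If $P$ has an edge from $u$ to $v$, then $h(u)\leq h(v)$.
Hence, when $h(u^\circ)$ is already defined, (FC) supplies a suitable $h(v^\circ)\geq h(u^\circ)$.
When $h(v^\circ)$ is already defined, (DC) supplies a suitable $h(u^\circ)\leq h(v^\circ)$.
Since $P$ is a tree, every node is reached exactly once.
The condition $R\,h(u)\,h(u^\circ)$ ensures that $h(u^\circ)$ forces $B$ when $\Box B\in\Gamma_u$, and does not force $B$ when $\Diamond B\in\Delta_u$.
At the root of $P$, it also accounts for the new $\mb$-edge.\qed
\end{proof}

Before going on, we explain why the calculi $\CL$ of~\cite[Figure~1]{BGGO} cannot be kept.
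Their rule $\interd$ for downward confluence creates a world $y$ meant to lie below an existing world $y'$, but the sequent does not record that $y\leq y'$.
A successor that $y$ acquires later is therefore never passed on to $y'$.

\begin{proposition}\label{prop:incomplete}
The formulas
\[
F=\Diamond\Box\bot\vee\neg\Diamond\Box\bot
\quad\text{and}\quad
H=\Box(p\vee\Diamond r)\supset(\Diamond p\vee\neg\Diamond\Box\neg r)
\]
are $\LIK$-valid.
But $F$ is not provable in $\mathbf C_{\LIK}$, and $H$ is not provable in any of $\mathbf C_{\LIK}$, $\mathbf C_{\LIKD}$, $\mathbf C_{\LIKT}$.
The same holds for their cumulative variants.
\end{proposition}

The rules of $\CL$ and the proof are given in Appendix~\ref{app:A}.
Nothing below depends on this proposition.

\section{Termination}\label{sec:termination}

An application of $(\supset_{R2})$ is \emph{redundant} if $w$ already has a $\ib$-child $v$ with $A\in\Gamma_v$ and $B\in\Delta_v$.
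An application of any other local rule is \emph{redundant} if one of its premises equals its conclusion.
We write $\md(P)$ for the largest modal degree of a formula in the layer $P$, or $0$ if there is none.

\begin{definition}[Proof search]
Start from $\Rightarrow A$, and declare its only layer \emph{pending}.
While some leaf that is not an axiom has a pending layer $P$, extend this leaf as follows.
\begin{enumerate}
\item If some application of a local rule in $P$ is not redundant, perform one.
\item Otherwise, apply $(\Diamond)$ once for each $w\in P$ and $\Diamond B\in\Gamma_w$, and $(\Box)$ once for each $w\in P$ and $\Box B\in\Delta_w$.
If $L=\LIKD$ and $\md(P)>0$, also apply $(\mathbf D)$ to $P$ once.
Declare $P$ \emph{finished} and the new layers pending.
\end{enumerate}
A leaf is \emph{saturated} if it is not an axiom and all its layers are finished.
\end{definition}

All choices are arbitrary, and there is no backtracking.
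A finished layer never changes again, so all local rule applications in it remain redundant.

\begin{theorem}[Termination]\label{thm:term}
Proof search for a formula $A$ with $n$ subformulas terminates, and every sequent it produces has $2^{O(n^3\log n)}$ nodes.
At the end, each leaf is an axiom or is saturated.
\end{theorem}
\begin{proof}
Only subformulas of $A$ occur.
Call the number of $\mb$-edges on the path from the root to a layer its \emph{level}.
Local rules do not raise the modal degree of a layer.
Step~2 creates only layers of smaller degree than $P$, and creates none if $\md(P)=0$.
So all levels are at most $\md(A)<n$.

Once created, a layer gains new nodes only through $(\supset_{R2})$.
By non-redundancy, each node gains at most $n$ children in this way.
A new node starts with a strictly larger antecedent than its parent has at that moment, and antecedents never shrink.
So a path of new nodes has at most $n$ members.
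The layer thus grows by a factor of at most $1+n+\dots+n^n\leq(n+1)^n$.

The first layer starts with one node, and every other layer starts as a copy of a layer of the previous level.
Hence each layer has at most $K=(n+1)^{n^2}$ nodes, and gives rise to at most $nK+1$ layers of the next level.
A sequent therefore has at most $M=K(nK+2)^n=2^{O(n^3\log n)}$ nodes.

Each step adds a node, adds a formula to one side of a node, or finishes a layer.
So a branch takes at most $(2n+2)M$ steps.
As rules have at most two premises, the search terminates.
The last claim is its stopping condition.\qed
\end{proof}

\section{Completeness}\label{sec:completeness}

Let $S$ be a saturated leaf.
We turn $S$ itself into a model.

\begin{definition}[The model $\mathcal M_S$]
Each application of a modal rule to a layer $P$, on the branch leading to $S$, gives a map $u\mapsto u^\circ$ from $P$ to the new layer.
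Call these maps \emph{transitions}.
The identity map on a layer $P$ also counts as a transition if $L=\LIKT$, or if $L=\LIKD$ and $\md(P)=0$.
Define $\mathcal M_S=(W,\leq,R,V)$ as follows:
\begin{itemize}
\item $W$ is the set of nodes of $S$;
\item $u\leq v$ iff a possibly empty path of $\ib$-edges leads from $u$ to $v$;
\item $Ruv$ iff $v=f(u)$ for some transition $f$;
\item $V(p)=\{u:p\in\Gamma_u\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
$\mathcal M_S$ is an $L$-model. Moreover:
\begin{enumerate}
\item[\rm(a)] if $u\leq v$, then $\Gamma_u\subseteq\Gamma_v$;
\item[\rm(b)] if $Ruv$, then $\Box A\in\Gamma_u$ implies $A\in\Gamma_v$, and $\Diamond A\in\Delta_u$ implies $A\in\Delta_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) holds because (trans) is redundant, and it shows that $V(p)$ is upward closed.

A layer does not grow after its shadows are taken.
So every transition is defined on a whole layer, and it preserves $\leq$.
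If $u\leq v$, then $u$ and $v$ lie in the same layer.
Hence the same transitions $f$ are defined at both, and $f(u)\leq f(v)$ for each of them.
This gives (FC) and (DC) at once.
For $\LIKD$ every layer is the domain of a transition, so $R$ is serial.
For $\LIKT$ it is reflexive.

For a transition $u\mapsto u^\circ$, item (b) is the definition of the shadow.
For an identity, it follows from the redundancy of $(\mathbf T_\Box)$ and $(\mathbf T_\Diamond)$ when $L=\LIKT$, and it is vacuous when $\md(P)=0$.\qed
\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
In $\mathcal M_S$, each node $w$ forces every formula of $\Gamma_w$ and no formula of $\Delta_w$.
\end{lemma}
\begin{proof}
By induction on the formula, for all nodes at once.
For atoms, $\top$ and $\bot$, use that $S$ is not an axiom.
For $\wedge$ and $\vee$, use that their rules are redundant.

Let $A\supset B\in\Gamma_w$ and $w\leq v$.
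By (a) and the redundancy of $(\supset_L)$, either $A\in\Delta_v$ or $B\in\Gamma_v$.
So $v\nVdash A$ or $v\Vdash B$, as required.
If $A\supset B\in\Delta_w$, the redundancy of $(\supset_{R1})$ or $(\supset_{R2})$ gives some $v\geq w$ with $A\in\Gamma_v$ and $B\in\Delta_v$.
So $w\nVdash A\supset B$.

The cases $\Box A\in\Gamma_w$ and $\Diamond A\in\Delta_w$ follow from (b).
If $\Diamond A\in\Gamma_w$, then Step~2 created an $R$-successor $w^\circ$ of $w$ with $A\in\Gamma_{w^\circ}$, so $w\Vdash\Diamond A$.
If $\Box A\in\Delta_w$, it created one with $A\in\Delta_{w^\circ}$, so $w\nVdash\Box A$.\qed
\end{proof}

\begin{theorem}[Completeness and countermodel extraction]\label{thm:main}
Let $L$ be $\LIK$, $\LIKD$ or $\LIKT$, and let $A$ have $n$ subformulas.
Proof search for $A$ in $\BL$ terminates, either with a proof of $A$ or with a saturated leaf.
For any saturated leaf $S$, the structure $\mathcal M_S$ is an $L$-model with $2^{O(n^3\log n)}$ worlds in which $A$ fails.
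Consequently, $A$ is provable in $\BL$ if and only if it is $L$-valid, and proof search decides $L$-validity.
\end{theorem}
\begin{proof}
The first claim and the size bound are Theorem~\ref{thm:term}.
The formula $A$ remains on the right of the root of $S$, so Lemmas~\ref{lem:model} and~\ref{lem:truth} give the countermodel.
Thus the search finds a proof of every $L$-valid formula, and by Theorem~\ref{thm:sound} of no other.\qed
\end{proof}

In particular, $L$-validity is in \textsc{coNExpTime}, since a countermodel of this size can be guessed and checked in exponential time.

\begin{example}
For $L=\LIK$ and $A=\Diamond p\vee\neg\Diamond p$, the search ends with the leaf
\[
\Rightarrow A,\ \Diamond p,\ \neg\Diamond p,\ \langle\Diamond p\Rightarrow\bot\rangle,\ [\,\Rightarrow p,\langle p\Rightarrow\,\rangle].
\]
Its layers are $x\leq x'$ and $y\leq y'$.
The only transition gives $Rxy$ and $Rx'y'$, and $p$ holds at $y'$ alone.
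Then $x\nVdash\Diamond p$ and $x'\Vdash\Diamond p$, so $x\nVdash A$.
\end{example}

The three logics are also presented axiomatically in~\cite{BGGO}.
The system for $\LIK$ extends intuitionistic propositional logic with necessitation and the schemes
\[
\begin{array}{ll}
(\mathbf K_\Box)\ \ \Box(A\supset B)\supset(\Box A\supset\Box B)\qquad &
(\mathbf K_\Diamond)\ \ \Box(A\supset B)\supset(\Diamond A\supset\Diamond B)\\
(\mathbf{DP})\ \ \Diamond(A\vee B)\supset\Diamond A\vee\Diamond B &
(\mathbf{RV})\ \ \Box(A\vee B)\supset\Diamond A\vee\Box B\\
(\mathbf N)\ \ \neg\Diamond\bot. &
\end{array}
\]
One adds $\Diamond\top$ for $\LIKD$, and $(\Box A\supset A)\wedge(A\supset\Diamond A)$ for $\LIKT$.
As a by-product, Theorem~\ref{thm:main} gives the completeness of these systems (Appendix~\ref{app:B}).
So the search decides the three logics under either definition.

\begin{proposition}\label{prop:hilbert}
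A formula is derivable in the axiom system for $L$ if and only if it is $L$-valid.
\end{proposition}

\section{Conclusion}

Taking modal steps for a whole layer at a time gives complete and terminating bi-nested calculi for $\LIK$, $\LIKD$ and $\LIKT$, with countermodels read directly off a leaf.
We have not determined whether the \textsc{coNExpTime} bound is optimal.
Nor have we treated the transitive extensions, for which~\cite{BGGO} gives axiomatizations but no calculi.
There the shadow would have to retain modal formulas, so the modal degree would no longer decrease.
Since $\mathbf{LIK4}$ is decidable~\cite{BGT}, it is natural to ask for a loop check on layers that covers this case.

\begin{thebibliography}{99}

\bibitem{FIK}
Balbiani, P., Gao, H., Gencer, \c{C}., Olivetti, N.: A natural intuitionistic modal logic: axiomatization and bi-nested calculus. In: CSL 2024, LIPIcs, article 13 (2024)

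\bibitem{BGGO}
Balbiani, P., Gao, H., Gencer, \c{C}., Olivetti, N.: Local intuitionistic modal logics and their calculi. arXiv:2403.06772 (March 2024)

\bibitem{BG}
Balbiani, P., Gencer, \c{C}.: Intuitionistic modal logics: new and simpler decidability proofs for FIK and LIK. arXiv:2503.18714 (2025)

\bibitem{BGT}
Balbiani, P., Gencer, \c{C}., Tinchev, T.: Intuitionistic modal logic LIK4 is decidable. arXiv:2512.04687 (2025)

\bibitem{BDF}
Boudou, J., Di\'eguez, M., Fern\'andez-Duque, D.: A decidable intuitionistic temporal logic. In: CSL 2017, LIPIcs (2017)

\bibitem{BD}
Bo\v{z}i\'c, M., Do\v{s}en, K.: Models for normal intuitionistic modal logics. Studia Logica \textbf{43}, 217--245 (1984)

\bibitem{CZ}
Chagrov, A., Zakharyaschev, M.: Modal Logic. Oxford University Press (1997)

\bibitem{FMZ}
Fern\'andez-Duque, D., McLean, B., Zenger, L.: A family of decidable bi-intuitionistic modal logics. In: KR 2023 (2023)

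\bibitem{FS}
Fischer Servi, G.: Axiomatizations for some intuitionistic modal logics. Rend. Sem. Mat. Univ. Politec. Torino \textbf{42}, 179--194 (1984)

\bibitem{Fitting}
Fitting, M.: Nested sequents for intuitionistic logics. Notre Dame J. Formal Logic \textbf{55}, 41--61 (2014)

\bibitem{GKWZ}
Gabelaia, D., Kurucz, A., Wolter, F., Zakharyaschev, M.: Non-primitive recursive decidability of products of modal logics with expanding domains. Ann. Pure Appl. Logic \textbf{142}, 245--268 (2006)

\bibitem{GO}
Gao, H., Olivetti, N.: Taming complexity in intuitionistic modal logic: the case of FIK and its shallow calculus. arXiv:2606.31877 (2026)

\bibitem{Grefe}
Grefe, C.: Fischer Servi's intuitionistic modal logic has the finite model property. In: Advances in Modal Logic, vol.~1. CSLI Publications (1998)

\bibitem{Simpson}
Simpson, A.: The Proof Theory and Semantics of Intuitionistic Modal Logic. Ph.D. thesis, University of Edinburgh (1994)

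\bibitem{Wij}
Wijesekera, D.: Constructive modal logics I. Ann. Pure Appl. Logic \textbf{50}, 271--301 (1990)

\end{thebibliography}

\appendix

\section{Proofs in Section~\ref{sec:calculi}}\label{app:A}

We first recall the calculi $\CL$.
Their axioms, propositional rules, (trans), $(\mathbf T_\Box)$ and $(\mathbf T_\Diamond)$ are those of Figure~\ref{fig:rules}, with the following differences.
Sequents are built on multisets, most principal formulas are consumed, (trans) may copy only part of an antecedent, and a single rule $(\supset_R)$ replaces $A\supset B$ by $\langle A\Rightarrow B\rangle$.
The remaining rules, read upwards, are as follows.
\begin{itemize}
\item $(\Diamond_L)$ replaces $\Diamond A$ on the left by $[A\Rightarrow\,]$, and $(\Box_R)$ replaces $\Box A$ on the right by $[\,\Rightarrow A]$.
For $\LIKD$, a further rule adds $[\,\Rightarrow\,]$ at any node.
\item $(\Box_L)$ adds $A$ on the left of a $\mb$-child of a node with $\Box A$ on the left.
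Dually, $(\Diamond_R)$ adds $A$ on the right of a $\mb$-child of a node with $\Diamond A$ on the right.
\item If a node has blocks $\langle S\rangle$ and $[T]$, then $\interf$ adds to $S$ a copy of $[T]$ from which all right formulas and implication blocks have been erased.
\item If a node has a block $\langle S\rangle$, and the root of $S$ has a block $[T]$, then $\interd$ adds to the node a copy of $[T]$ from which all left formulas and implication blocks have been erased.
\end{itemize}
The cumulative variants use sets, keep principal formulas and split $(\supset_R)$ into two cases.
The arguments below apply to both versions.

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:incomplete}.}
\emph{$F$ is valid.}
Suppose $x\nVdash\neg\Diamond\Box\bot$.
Then there are $x'\geq x$ and $y'$ such that $Rx'y'$ and $y'$ has no $R$-successor.
By (DC), $Rxy$ for some $y\leq y'$.
By (FC), $y$ has no $R$-successor either.
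So $x\Vdash\Diamond\Box\bot$.

\emph{$F$ is not provable in $\mathbf C_{\LIK}$.}
Up to retained principal formulas, the first steps give
\[
\Rightarrow\Diamond\Box\bot,\ \langle\,\Rightarrow\bot,[\Box\bot\Rightarrow\,]\rangle.
\]
In every sequent of a derivation of $\Rightarrow F$, each implication block is a child of the root, and its own formulas are at most $\Diamond\Box\bot$ on the left and $\bot$ on the right.
Any other left formula is the $\Box\bot$ of a block $[\Box\bot\Rightarrow\,]$ opened by $(\Diamond_L)$ in an implication block.
Indeed, no rule changes such a block, $\interf$ cannot copy it, and $\interd$ copies it as $[\,\Rightarrow\,]$.
So $\bot$ never appears on the left.
As $F$ contains neither atoms nor $\top$, no axiom is reached.

\emph{$H$ is valid.}
Suppose $x\Vdash\Box(p\vee\Diamond r)$ and $x\nVdash\neg\Diamond\Box\neg r$.
Take $x'\geq x$ and $y'$ with $Rx'y'$ and $y'\Vdash\Box\neg r$, and by (DC) take $y\leq y'$ with $Rxy$.
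Since $y'\nVdash\Diamond r$, heredity gives $y\nVdash\Diamond r$.
So $y\Vdash p$ and $x\Vdash\Diamond p$.

\emph{$H$ is not provable, even with the rules of all three calculi.}
In a derivation of $\Rightarrow H$, implication blocks are opened only at the root, for $H$, and directly inside those blocks, for $\neg\Diamond\Box\neg r$.
A block of the second kind contains no implication block, and $\bot$ is its only right formula.
Call a node \emph{special} if it is opened in such a block by $(\Diamond_L)$ on $\Diamond\Box\neg r$.
No left formula is ever copied out of the subtree of a special node, since $\interf$ would need an implication block beside or within this subtree, and $\interd$ erases left formulas.

Follow the branch that takes, at $(\supset_L)$, the premise with $r$ on the right.
At $(\vee_L)$, let it take the premise with $p$ if the node is special, and the premise with $\Diamond r$ otherwise.
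The following facts hold along this branch.
\begin{itemize}
\item $\bot$ never occurs on the left.
\item $p$ occurs on the left only at special nodes, whose only possible right formula is $r$.
\item $\neg r$ occurs on the left only within subtrees of special nodes, and $\Diamond r$ only outside them.
\item A node has $r$ on the left only if it was created with it, by $(\Diamond_L)$ or $\interf$.
It then lies outside these subtrees and starts with no right formula.
It could receive $r$ on the right only through $(\supset_L)$ on $\neg r$, so it never does.
\end{itemize}
Hence the branch contains no axiom.\qed

\section{Proofs in Section~\ref{sec:completeness}}\label{app:B}

\noindent\textbf{Proof of Proposition~\ref{prop:hilbert}.}
Soundness of the axioms and rules is immediate from the truth conditions and Lemma~\ref{lem:hered}.
For the converse, write $\vdash$ for derivability in the axiom system.
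If a layer $P$ has root $\Gamma\Rightarrow\Delta$ and immediate subtrees $P_1,\dots,P_k$, put
\[
\iota(P)=\textstyle\bigwedge\Gamma\supset E,
\qquad\text{where}\quad
E=\bigvee\Delta\vee\bigvee_i\iota(P_i).
\]
Call $P$ \emph{derivable} if $\vdash\iota(P)$.
We show that if $\nvdash A$, then the search for $A$ has a branch on which no layer is derivable, and that its leaf is not an axiom.
Theorem~\ref{thm:main} then gives a countermodel.
The initial layer is not derivable, so we only need to examine the axioms and rules.

\emph{Axioms and local rules.}
Regard formulas $\Box B$ and $\Diamond B$ as atoms.
In an intuitionistic Kripke model, $\iota(P)$ fails at $x$ iff $P$ has a refutation sending its root to some $x'\geq x$.
By the proof of Theorem~\ref{thm:sound}, $\iota(P)$ is thus intuitionistically valid when $P$ is an axiom.
For a local rule, it is an intuitionistic consequence of the formulas of the resulting layers, together with an instance of the reflexivity axiom in the case of $(\mathbf T_\Box)$ and $(\mathbf T_\Diamond)$.
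Intuitionistic propositional logic is Kripke complete~\cite[Chapter~2]{CZ}.
Hence an underivable layer is not an axiom, and remains underivable in some premise of each local rule.

\emph{Modal rules.}
Let $P^+$ be a layer created from $P$ by $(\Diamond)$ or $(\Box)$ at a node $w$.
We prove by induction on $P$ that
\[
\text{(i)}\ \vdash\Diamond\iota(P^\circ)\supset\iota(P),
\qquad
\text{(ii)}\ \vdash\Box\iota(P^+)\supset\iota(P).
\]
Write $\iota(P^\circ)$ as $\Psi\supset\Phi$, where
\[
\Psi=\textstyle\bigwedge\{B:\Box B\in\Gamma\},
\qquad
\Phi=\bigvee\{B:\Diamond B\in\Delta\}\vee\bigvee_i\iota(P_i^\circ).
\]
Assume $\bigwedge\Gamma$; our goal is $E$.
We have $\Box\Psi$ by necessitation and $(\mathbf K_\Box)$.
We also have $\Diamond\Phi\supset E$ by $(\mathbf{DP})$, $(\mathbf N)$ and (i) for the $P_i$.
For (i), $\Box\Psi$ and $\Diamond(\Psi\supset\Phi)$ yield $\Diamond\Phi$ by $(\mathbf K_\Diamond)$.
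For (ii), we combine $\Box\Psi$ with $\Box\iota(P^+)$ and distinguish three cases.
\begin{itemize}
\item If $w$ is the root and the rule treats $\Diamond B\in\Gamma$, we get $\Box(B\supset\Phi)$, hence $\Diamond\Phi$ by $(\mathbf K_\Diamond)$.
\item If $w$ is the root and the rule treats $\Box B\in\Delta$, we get $\Box(\Phi\vee B)$, hence $\Diamond\Phi\vee\Box B$ by $(\mathbf{RV})$.
\item If $w$ lies in $P_i$, we get $\Box(\Phi\vee\iota(P_i^+))$, hence $\Diamond\Phi\vee\iota(P_i)$ by $(\mathbf{RV})$ and (ii) for $P_i$.
\end{itemize}
In each case $E$ follows.

By necessitation and (ii), $P$ is derivable whenever $P^+$ is.
For $\LIKD$, $\vdash\iota(P^\circ)$ gives $\vdash\Diamond\iota(P^\circ)$ by necessitation, $(\mathbf K_\Diamond)$ and $\Diamond\top$, so that $P$ is derivable by (i).
Thus modal rules applied to an underivable layer create only underivable layers.\qed

\end{document}
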